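\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\wt}{\mathrm{wt}}

\title{A Robust PTAS for Minimum Weighted Clique Partition\\ in Unit Disk Graphs Using Only Adjacency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to partition a unit disk graph (UDG) into the fewest cliques, and the weighted version in which a clique costs as much as its heaviest vertex. The known approximation schemes handle only the unweighted problem and need coordinates or edge-lengths. The fastest takes time $n^{O(1/\eps^2)}$. For UDGs given by adjacency alone, and for weighted UDGs even with coordinates, the best known ratio is $2+\eps$.

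We give a deterministic polynomial time approximation scheme (PTAS) for the weighted problem that reads only the adjacency matrix and the weights. This answers both questions left open by Pirwani and Salavatipour. The scheme is \emph{robust}: on every graph it either returns a $(1+\eps)$-approximation or correctly reports that the graph is not a UDG. It runs in time $2^{O(1/\eps^2)}n^{O(1/\eps)}$ without weights and $2^{\tilde O(1/\eps^2)}n^{\tilde O(1/\eps)}$ with weights, which lowers the exponent of $n$ even when coordinates are available. The main step is to show that a generic local consistency test decides whether a UDG splits into $k$ cliques when each vertex has a list of the cliques it may join.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{realization} of a graph $G=(V,E)$ places its vertices in the plane so that two vertices are adjacent exactly when their distance is at most $1$. Graphs with a realization are called \emph{unit disk graphs} (UDGs). They are the usual model of wireless networks, and their cliques are the groups of nodes that can all communicate directly. We are concerned with the following clustering problem.

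\medskip
\noindent{\bf Minimum weighted clique partition (MWCP):} Each vertex $v$ has a positive rational weight $\wt(v)$, and a clique weighs as much as its heaviest vertex. Partition $V$ into cliques of least total weight. The case of unit weights is {\bf minimum clique partition (MCP)}.
\medskip

The form of the input matters. Recognizing UDGs is NP-hard \cite{BK}, so an algorithm that receives $G$ in \emph{standard form}, as an adjacency matrix, cannot begin by computing a realization. Following Raghavan and Spinrad \cite{RS}, such an algorithm is \emph{robust} if, on every graph, it either gives an answer of the promised quality or correctly reports that the graph is not a UDG. Maximum clique has robust polynomial time algorithms \cite{RS,FFS}.

MCP is NP-hard on UDGs, and Cerioli et al.\ \cite{CFFP} gave a $3$-approximation that uses a realization. Pemmaraju and Pirwani \cite{PP} obtained a constant ratio in standard form. Pirwani and Salavatipour \cite{PS} gave a PTAS with running time $n^{\tilde O(1/\eps^4)}$ that needs the lengths of the edges. It is only \emph{weakly} robust, in that its output carries no guarantee when the input is not a UDG. Dumitrescu and Pach \cite{DP} reduced the time to $n^{O(1/\eps^2)}$ when a realization is given. Koana, Purohit and Simonov \cite{KPS} solved MCP exactly in time $2^{O(\sqrt n)}$, again from a realization.

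The last three results rest on a theorem of Capoyleas, Rote and Woeginger \cite{CRW}: in some optimal partition, every two cliques are separated by a line. Applying this theorem requires geometric data, and it is false for MWCP \cite{PS}. Pirwani and Salavatipour gave a weakly robust $(2+\eps)$-approximation for MWCP in standard form. They asked whether MCP has a PTAS in standard form, and whether MWCP has a PTAS even when a realization is given. To our knowledge, both questions have remained open.

\subsubsection*{Our Results and Techniques:}

We answer both questions with one algorithm, a robust PTAS for MWCP in standard form (Section~\ref{sec:ptas}). The exponent of $n$ in its running time is $O(1/\eps)$ for MCP and $O(\eps^{-1}\log^3(1/\eps))$ for MWCP. We also obtain a robust exact algorithm for MCP that runs in time $2^{O(k)}n^{O(\sqrt k)}$ when the optimum is $k$.

We do not use the separation theorem. We reduce MWCP to a list version of clique partition with a bounded number $k$ of cliques, and apply the standard local consistency test from constraint satisfaction \cite{FV,KV}. This test looks at only $w$ vertices at a time, and on general graphs it may accept an instance with no solution. Our main contribution is that on UDGs it is exact for $w=10k^2+2$ (Section~\ref{sec:list}), and for $w=O(\sqrt k)$ if the lists are geometrically local (Section~\ref{sec:local}). Geometry appears only in the analysis.

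The reduction uses known ideas: shifted grids \cite{HM}, repeated removal of a region with a light boundary \cite{NHK,PS}, and an exchange argument limiting the number of cliques in a small area \cite{PS,DP}.

We write $n=|V|$ and $\opt(H)$ for the least weight of a clique partition of $H$, with $\opt=\opt(G)$. An arithmetic operation on weights counts as one step. When $G$ is a UDG, we fix a realization for the analysis and identify each vertex $v$ with its point $(x(v),y(v))$. After a slight shrinking and a perturbation, we may assume that the points are distinct and that no three are collinear. Distances are Euclidean unless measured in hops.

\section{A Robust PTAS for Weighted UDGs in Standard Form}\label{sec:ptas}

\begin{theorem}\label{thm:main}
Given any vertex-weighted graph $G$ in standard form and $0<\eps\le 1/2$, the deterministic algorithm RobustCP either returns a clique partition of weight at most $(1+\eps)\opt$ or correctly reports that $G$ is not a UDG. Its running time is
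\[
2^{O(1/\eps^2)}\,n^{O(1/\eps)}
\]
if all weights are equal, and $2^{O(\eps^{-2}\log^2(1/\eps))}\,n^{O(\eps^{-1}\log^3(1/\eps))}$ in general.
\end{theorem}

The algorithm cuts $G$ into small pieces and guesses the approximate position and weight of each clique in a piece. Checking a guess is an instance of the following problem.

A \emph{list instance} $(G,L)$ with $k$ colors gives each vertex $v$ a list $L(v)\subseteq\{1,\dots,k\}$. A \emph{solution} assigns each vertex a color from its list so that every color class is a clique, possibly empty. Put $V_i=\{v: i\in L(v)\}$. For an integer $\Delta\geq1$, an instance on a UDG is \emph{$\Delta$-local} if every $V_i$ has diameter at most $4$ and every disk of radius $4$ meets $V_i$ for at most $\Delta$ colors $i$. Let $c_0=20000$.

\begin{theorem}\label{thm:list}
Given a list instance $(G,L)$ with $k$ colors and an integer $w\ge2$, the procedure LIST-CP runs in time $(nk)^{O(w)}$ using only adjacency and the lists. It returns a solution, correctly reports that none exists, or fails. It does not fail if $G$ is a UDG and either
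\begin{itemize}
\item[(a)] $w\ge 10k^2+2$, or
\item[(b)] the instance is $\Delta$-local and $w\ge c_0\Delta^{5/2}\sqrt k$.
\end{itemize}
\end{theorem}

Sections~\ref{sec:list} and~\ref{sec:local} prove Theorem~\ref{thm:list}. In this section we derive Theorem~\ref{thm:main} from it.

Let $\eta$ be the largest power of $1/2$ that is at most $\eps/13$, and let $s=1152/\eta$. Let $\lambda=1$ if all weights are equal, and $\lambda=\log_2(1/\eta)$ otherwise. Put $h=588\lambda$ and $\Delta=169h$.

Scan the vertices in order of non-increasing weight. Whenever the current vertex $z$ is not yet in a cluster, make it a \emph{center}, and form a \emph{cluster} $N_z$ from $z$ and its neighbors that are not yet in a cluster. The clusters partition $V$, and $z$ is a heaviest vertex of $N_z$. The set $Z$ of centers is independent. So, writing $\mu(S)=\sum_{z\in S}\wt(z)$, we have
\begin{equation}\label{eq:lower}
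\mu(Z)\le\opt .
\end{equation}
Let $\Gamma$ be the graph on $Z$ in which two centers are adjacent if an edge of $G$ joins their clusters. For $P\subseteq R\subseteq Z$, let $\partial_RP$ be the set of centers in $R\setminus P$ with a $\Gamma$-neighbor in $P$. A vertex $v\in N_z$ is \emph{light} if $\wt(v)\le\eta\,\wt(z)$, and \emph{heavy} otherwise. Let $G_P$ be the subgraph induced by the heavy vertices of $\bigcup_{z\in P}N_z$.

A \emph{plan} for $P$ gives each $z\in P$ a sequence of at most $h$ \emph{budgets}, with at least one budget overall. Each budget of $z$ has the form $t\eta^2\wt(z)$ for an integer $1\le t\le\eta^{-2}$. If all weights are equal, only the budget $\wt(z)$ is allowed. The \emph{cost} of a plan is the sum of its budgets.

A plan defines a list instance on $G_P$ with one color for each budget. The color of a budget of $z$ is allowed on the vertices that are within two hops of $z$ in $G$ and weigh at most that budget. The plan is \emph{feasible} if this instance has a solution. Such a solution is a clique partition of $G_P$ whose weight is at most the cost of the plan.

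In Algorithm~\ref{alg:main}, to \emph{reject} means to stop and report that $G$ is not a UDG.

\begin{algorithm}[ht]
\caption{RobustCP$(G,\eps)$}\label{alg:main}
\begin{algorithmic}[1]
\STATE Compute the clusters and $\Gamma$. Reject if $\Gamma$ has maximum degree above $48$.
\STATE Split each cluster into six cliques by calling LIST-CP with all lists $\{1,\dots,6\}$ and $w=362$. Reject if some call does not return a solution.
\STATE $R\leftarrow Z$; $X\leftarrow\emptyset$.
\WHILE{$R\neq\emptyset$}
\STATE Find a nonempty $P\subseteq R$, connected in $\Gamma$, with $|P|\le4s^2$ and $\mu(\partial_RP)\le\eta\,\mu(P)$. Reject if there is none.
\STATE Record $P$ as a \emph{piece}; $X\leftarrow X\cup\partial_RP$; $R\leftarrow R\setminus(P\cup\partial_RP)$.
\ENDWHILE
\FORALL{pieces $P$}
\STATE Call LIST-CP on every plan for $P$, with $w=\lceil c_0\Delta^{5/2}\sqrt{h|P|}\,\rceil$. Reject if a call fails. Otherwise let $\mathcal C_P$ be the solution found for a cheapest feasible plan.
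\ENDFOR
\RETURN the cliques of all the $\mathcal C_P$, together with the cliques of Step 2 restricted to the vertices that lie in no $G_P$.
\end{algorithmic}
\end{algorithm}

\subsection{A UDG is Never Rejected}

Centers are more than $1$ apart, so the disks of radius $1/2$ around them are disjoint. Comparing areas gives the following bound.

\begin{obs}\label{obs:pack}
In a UDG, a disk of radius $r$ contains at most $(2r+1)^2$ centers.
\end{obs}

\begin{lemma}\label{lem:accept}
If $G$ is a UDG, then RobustCP does not reject.
\end{lemma}
\begin{proof}
An edge of $\Gamma$ has length at most $3$, so $\Gamma$ has maximum degree at most $48$ by Observation~\ref{obs:pack}. The six $60^\circ$ sectors around $z$ split $N_z$ into six cliques, so Step 2 succeeds by Theorem~\ref{thm:list}(a).

For Step 5, shift a grid of $s\times s$ cells uniformly at random. Let $Y$ be the set of centers in $R$ within distance $3$ of a grid line. Each center is in $Y$ with probability at most $12/s$, so we can fix a shift with $\mu(Y)\le12\mu(R)/s\le\mu(R)/2$. Each component $P$ of $\Gamma[R\setminus Y]$ satisfies $\partial_RP\subseteq Y$ and lies in one cell. A square of side $1/2$ holds at most one center, so $|P|\le4s^2$. Summing over the components,
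\[
\sum_P\mu(\partial_RP)\le48\,\mu(Y)\le\frac{\eta}{2}\,\mu(R)\le\eta\sum_P\mu(P).
\]
There is at least one component, and so some component is a valid choice in Step 5.

In Step 8, a plan has at most $h|P|$ colors. If color $i$ belongs to $z$, then $V_i$ lies within distance $2$ of $z$. Thus $V_i$ has diameter at most $4$, and it can meet a disk of radius $4$ only if $z$ is in the concentric disk of radius $6$. That disk contains at most $169$ centers. Hence the instance is $\Delta$-local, and Theorem~\ref{thm:list}(b) shows that no call fails.
\end{proof}

\subsection{Existence of a Plan having Near-optimal Cost}

The next lemma uses only what Steps 1 and 2 have verified. This is what makes the algorithm robust.

\begin{lemma}\label{lem:plan}
Let $G$ be any graph that passes Steps 1 and 2. Every nonempty $P\subseteq Z$ has a feasible plan of cost at most $(1+\eta)\opt(G_P)$. If all weights are equal, it has one of cost $\opt(G_P)$.
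\end{lemma}
\begin{proof}
Take an optimal clique partition of $G_P$. In each clique pick a heaviest vertex, and assign the clique to the center of that vertex's cluster. A clique assigned to $z$ lies within two hops of $z$ and has weight in $(\eta\,\wt(z),\wt(z)]$. It is contained in the union of the clusters of $z$ and its $\Gamma$-neighbors, and Step 2 has split this union into at most $49\cdot6=294$ cliques.

Suppose that more than $588$ cliques assigned to $z$ have weights in one interval $(t/2,t]$. Their total weight exceeds $294t$. Their union can be repartitioned into at most $294$ cliques of weight at most $t$ each, which contradicts optimality. The possible weights are covered by $\lambda$ such intervals, so at most $h$ cliques are assigned to $z$.

Give $z$ one budget for each of these cliques, namely its weight rounded up to a multiple of $\eta^2\wt(z)$. The resulting plan is feasible. Rounding multiplies each weight by at most $1+\eta$, and changes nothing if all weights are equal.
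\end{proof}

\subsection{Analysis}

We now complete the proof of Theorem~\ref{thm:main}.

\paragraph{Correctness:}
By Lemma~\ref{lem:accept}, every rejection is correct. Let $G$ be any graph that is not rejected. The output is a clique partition. No edge joins $G_P$ to $G_{P'}$ for distinct pieces $P,P'$, because the $\Gamma$-neighbors of a piece leave $R$ no later than the piece itself. Hence $\sum_P\opt(G_P)\le\opt$, and by Lemma~\ref{lem:plan} the partitions $\mathcal C_P$ weigh at most $(1+\eta)\opt$ in total.

The clusters with centers in $X$ contribute at most $6\mu(X)\le6\eta\,\mu(Z)$. The light vertices of the other clusters also contribute at most $6\eta\,\mu(Z)$. By~(\ref{eq:lower}), the total weight is at most $(1+13\eta)\opt\le(1+\eps)\opt$.

\paragraph{Running Time:}
Steps 1 and 2 take time $n^{O(1)}$. A connected set of at most $4s^2$ centers is the vertex set of a walk of length at most $8s^2$. Since $\Gamma$ has bounded degree, Step 5 takes time $2^{O(1/\eps^2)}n^{O(1)}$.

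With equal weights, $h=O(1)$, a piece has $2^{O(1/\eps^2)}$ plans, and $w=O(1/\eps)$. In general, $h=O(\log(1/\eps))$, a piece has at most
\[
(1+\eta^{-2})^{4hs^2}=2^{O(\eps^{-2}\log^2(1/\eps))}
\]
plans, and $w=O(h^3s)=O(\eps^{-1}\log^3(1/\eps))$. In both cases a plan has $k\le4hs^2$ colors, so $k^{O(w)}\le2^{O(1/\eps^2)}$. The bounds of Theorem~\ref{thm:main} follow. \qed

\begin{cor}\label{cor:exact}
MCP on UDGs in standard form has a robust exact algorithm with running time $2^{O(\opt)}n^{O(\sqrt{\opt})}$.
\end{cor}
\begin{proof}
Replace Steps 3--6 by taking $Z$ as the only piece. No vertex is light, so $G_Z=G$. The argument of Lemma~\ref{lem:accept} shows that a UDG is not rejected, and by Lemma~\ref{lem:plan} any output is optimal. Since $|Z|\le\opt$, there are $2^{O(\opt)}$ plans, each with $O(n)$ colors, and $w=O(\sqrt{\opt})$.
\end{proof}

\section{Solving List Instances using Adjacency}\label{sec:list}

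A \emph{partial solution} of $(G,L)$ is a solution on an induced subgraph, viewed as a set of pairs (vertex, color). We write $\sigma+(v,i)$ for $\sigma\cup\{(v,i)\}$. As in \cite{FV,KV}, a \emph{$w$-strategy} is a nonempty family $\mathcal F$ of partial solutions of size at most $w$ such that
\begin{itemize}
\item every subset of a member of $\mathcal F$ is in $\mathcal F$, and
\item if $\sigma\in\mathcal F$ and $|\sigma|<w$, then every vertex $v$ has a color $i$ with $\sigma+(v,i)\in\mathcal F$.
\end{itemize}
An instance is \emph{$w$-consistent} if it has a $w$-strategy. This property is preserved when we decrease $w$ or pass to an induced subgraph. A solvable instance is $w$-consistent, since the subsets of size at most $w$ of a solution form a strategy.

To test $w$-consistency, start with all partial solutions of size at most $w$, and repeatedly delete one that violates either condition. No member of a strategy is ever deleted, and what remains is a strategy unless it is empty. This takes time $(nk)^{O(w)}$.

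\begin{algorithm}[ht]
\caption{LIST-CP$(G,L,w)$}
\begin{algorithmic}[1]
\STATE If $(G,L)$ is not $w$-consistent, stop and report that there is no solution.
\FORALL{vertices $v$}
\STATE Find $i\in L(v)$ such that the instance stays $w$-consistent when $L(v)$ is replaced by $\{i\}$, and make this replacement. Fail if there is no such $i$.
\ENDFOR
\RETURN the coloring given by the lists.
\end{algorithmic}
\end{algorithm}

Since $w\ge2$, any coloring returned is a solution. Suppose that, in some class of instances closed under shrinking lists, every $w$-consistent instance is solvable. Then LIST-CP never fails on that class, since in Step 3 the color of $v$ in any solution is a valid choice. Theorem~\ref{thm:list}(a) therefore follows from the next statement.

\begin{theorem}\label{thm:width}
Every $(10k^2+2)$-consistent list instance with $k$ colors on a UDG has a solution.
\end{theorem}

For the rest of the paper $G$ is a UDG. In this section we use any orthogonal axes for which the vertices have distinct $x$-coordinates and distinct $y$-coordinates.

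An \emph{$i$-conflict} is a non-adjacent pair of distinct vertices in $V_i$. It is \emph{upward} at its lower end and \emph{downward} at its higher end. The \emph{conflict graph} has all conflicts, of all colors, as its edges. A \emph{refinement} of an instance is obtained by shrinking lists. It has no new conflicts.

The proof of Theorem~\ref{thm:width} has two stages. We first give up some consistency to reach a refinement in which no vertex has both upward and downward conflicts. We then solve this refinement by a sweep from left to right. The refinements come from the following lemma.

\begin{lemma}\label{lem:condition}
Let $\mathcal F$ be a $w$-strategy and let $\sigma\in\mathcal F$ with $|\sigma|<w$. Then the lists $L_\sigma(v)=\{i:\sigma+(v,i)\in\mathcal F\}$ form a $(w-|\sigma|)$-consistent refinement.
\end{lemma}
\begin{proof}
The family $\{\tau:|\tau|\le w-|\sigma|,\ \sigma\cup\tau\in\mathcal F\}$ contains $\emptyset$ and inherits both conditions from $\mathcal F$. Its members respect $L_\sigma$ because $\mathcal F$ is closed under subsets.
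\end{proof}

\subsection{Separating Upward and Downward Conflicts}

\begin{lemma}\label{lem:split}
Let $(G,L)$ be $w$-consistent with $w\ge9$, and let $i,j$ be colors. There is a $(w-8)$-consistent refinement in which no vertex has both an upward $i$-conflict and a downward $j$-conflict. If $i=j$, we can also ensure that the refined set $V_i$ lies in a vertical strip of width $1$.
\end{lemma}
\begin{proof}
Fix a $w$-strategy $\mathcal F$. For $\sigma\in\mathcal F$, let $A(\sigma)$ be the set of points in or vertically above the convex hull of the vertices that $\sigma$ colors $i$. Let $B(\sigma)$ be the set of points in or vertically below the convex hull of the vertices that $\sigma$ colors $j$. These are closed convex polyhedra, possibly empty, and they grow with $\sigma$. Their intersection $K(\sigma)$ is compact.

A vertex $v\in A(\sigma)$ has no upward $i$-conflict under $L_\sigma$. Indeed, let $u$ be higher than $v$, with $i\in L_\sigma(u)$. Then $u$ is within distance $1$ of every vertex that $\sigma$ colors $i$, and hence of every point of their convex hull. Some point $p$ of this hull has $x(p)=x(v)$ and $y(p)\le y(v)<y(u)$. So $\|u-v\|\le\|u-p\|\le1$. Symmetrically, a vertex in $B(\sigma)$ has no downward $j$-conflict under $L_\sigma$.

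Call $v$ \emph{$\sigma$-undecided} if $i,j\in L_\sigma(v)$. By Lemma~\ref{lem:condition}, it suffices to find $\sigma\in\mathcal F$ with $|\sigma|\le8$ such that every $\sigma$-undecided vertex lies in $A(\sigma)\cup B(\sigma)$.

\medskip\noindent\emph{Case 1: $i=j$.}
If no member of $\mathcal F$ uses color $i$, take $\sigma=\emptyset$. Otherwise let $p$ be the rightmost vertex with $\{(p,i)\}\in\mathcal F$. Let $p'$ be the leftmost vertex with $\{(p,i),(p',i)\}\in\mathcal F$, allowing $p'=p$, and take $\sigma=\{(p,i),(p',i)\}$. Every vertex $v$ with $i\in L_\sigma(v)$ satisfies $x(p')\le x(v)\le x(p)$. It is therefore on, above or below the segment $p'p$, and so lies in $A(\sigma)\cup B(\sigma)$. As $\|p-p'\|\le1$, this also gives the strip.

\medskip\noindent\emph{Case 2: $i\ne j$, and $K(\sigma)=\emptyset$ for all $\sigma\in\mathcal F$.}
We find a $\sigma$ with no undecided vertex. If no member of $\mathcal F$ uses both colors, take a member of the form $\{(p,i)\}$, or $\emptyset$ if there is none.

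Otherwise choose $\sigma\in\mathcal F$, $a\in A(\sigma)$ and $b\in B(\sigma)$ to minimize $\|a-b\|$. The minimum is attained, because there are finitely many pairs of polyhedra, and it is positive. The point $a$ lies on or above a vertex or edge of the lower hull of color $i$, and similarly for $b$. So we may shrink $\sigma$ to at most four pairs while keeping $a\in A(\sigma)$ and $b\in B(\sigma)$.

Suppose $v$ is $\sigma$-undecided. The segment $av$ lies in $A(\sigma+(v,i))$, and the segment $bv$ lies in $B(\sigma+(v,j))$. By minimality, moving $a$ or $b$ towards $v$ cannot decrease their distance, so
\[
\langle v-a,\,a-b\rangle\ge0\qquad\text{and}\qquad\langle b-v,\,a-b\rangle\ge0.
\]
Adding these gives $-\|a-b\|^2\ge0$, a contradiction.

\medskip\noindent\emph{Case 3: $i\neq j$, and some $K(\sigma)$ is nonempty.}
We use the following claim and its mirror image.
\begin{quote}
\emph{Claim.} Let $\rho\in\mathcal F$ and let $z$ be a rightmost point of $K(\rho)$. There is $\rho'\subseteq\rho$ with $|\rho'|\le4$ and $z\in K(\rho')$ such that, for every $\rho'$-undecided vertex $v$ with $x(v)>x(z)$, one of $K(\rho'+(v,i))$ and $K(\rho'+(v,j))$ contains a point strictly to the right of $z$.
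\end{quote}
The vertical line through $z$ meets the lower hull of the color-$i$ vertices of $\rho$ in a vertex or in the interior of an edge. Let $\alpha$ be this vertex or edge. Define $\beta$ in the same way from the upper hull of the color-$j$ vertices. Let $\rho'$ be the restriction of $\rho$ to the vertices of $\alpha$ and $\beta$. Then $z\in K(\rho')$. Since $x$-coordinates are distinct, $\alpha$ and $\beta$ are not both vertices. Let $v$ be as in the claim.

If $\alpha$ is a vertex $a$, then $a$ is strictly below the edge $\beta$, as no three vertices are collinear. The points of the segment $av$ close to $a$ then lie in $K(\rho'+(v,i))$, as required. The case where $\beta$ is a vertex is symmetric.

Suppose both are edges. Since $z$ is rightmost, both pass through $z$, and to the right of $z$ the line of $\alpha$ is strictly above the line of $\beta$. So $v$ is strictly below the line of $\alpha$ or strictly above the line of $\beta$. By symmetry assume the former, and let $a$ be the left end of $\alpha$. The segment $av$ passes strictly below $z$, so it is still below $\beta$ slightly to the right of $z$. Those points of $av$ lie in $K(\rho'+(v,i))$. This proves the claim.

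Now choose $\rho\in\mathcal F$ and $z\in K(\rho)$ to maximize $x(z)$, and take $\rho'$ from the claim. By maximality, no $\rho'$-undecided vertex is to the right of $z$. Next choose $\tau\in\mathcal F$ containing $\rho'$, and $z'\in K(\tau)$, to minimize $x(z')$. Take $\tau'\subseteq\tau$ from the mirrored claim, and put $\sigma=\rho'\cup\tau'$. Then $|\sigma|\le8$, and $\sigma\in\mathcal F$ because $\sigma\subseteq\tau$.

A $\sigma$-undecided vertex $v$ is both $\rho'$-undecided and $\tau'$-undecided. Thus $x(v)\le x(z)$. Also $x(v)\ge x(z')$, since otherwise $\sigma+(v,i)$ or $\sigma+(v,j)$ would contradict the choice of $\tau$. So $v$ is on, above or below the segment $z'z$. This segment lies in $K(\sigma)$, and hence $v\in A(\sigma)\cup B(\sigma)$.
\end{proof}

\subsection{A Sweep that Remembers Few Vertices}

Let $D$ be the set of points in or vertically below the closed disk of radius $1$ around the origin. It is convex. Say that $u$ \emph{blocks} $v$ if $v-u\notin D$. If $u$ blocks $v$, then they are distinct and non-adjacent. Conversely, the lower of two non-adjacent vertices blocks the higher one. The next lemma is a form of the familiar fact that two translates of the graph of a concave function cross at most once.

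\begin{lemma}\label{lem:cross}
Let $x(u)\le x(u')$ and $x(q)\le x(v)$. If $u$ blocks $q$ and $u'$ blocks $v$, then $u$ blocks $v$ or $u'$ blocks $q$.
\end{lemma}
\begin{proof}
Otherwise $f=v-u$ and $f'=q-u'$ both lie in $D$. Since $x(f')\le x(q-u)\le x(f)$, the segment $ff'$ contains a point $r$ with $x(r)=x(q-u)$. The point $r'=f+f'-r$ is also on this segment, so $r,r'\in D$. We have $r+r'=(q-u)+(v-u')$. Hence $x(r')=x(v-u')$, and either $y(q-u)\le y(r)$ or $y(v-u')\le y(r')$. So $q-u\in D$ or $v-u'\in D$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:sweep}
Let $(G,L)$ have $k$ colors and be $(2k^2+2)$-consistent. If no vertex has both an upward and a downward conflict, then $(G,L)$ has a solution.
\end{lemma}
\begin{proof}
Fix a $(2k^2+2)$-strategy $\mathcal F$. Let $U=\{u_1,\dots,u_m\}$ be the set of vertices with an upward conflict, numbered from left to right, and let $W=V\setminus U$. Every conflict consists of a vertex of $U$ and a vertex of $W$ that it blocks. It therefore suffices to choose colors $c(u)\in L(u)$ for $u\in U$ so that
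\begin{equation}\label{eq:goal}
\text{every $v\in W$ has a color $i\in L(v)$ such that no $u\in U$ with $c(u)=i$ blocks $v$.}
\end{equation}

We choose $c(u_t)$ in round $t$. We keep one \emph{slot} for each ordered pair $(j,i)$ of colors, initially empty. A nonempty slot $(j,i)$ holds a vertex $u\in U$ with $c(u)=j$ and a vertex $q\in W$, its \emph{guard}, such that $u$ blocks $q$. We also keep a partial solution $\sigma\in\mathcal F$. Between rounds, $\sigma$ consists of the pairs $(u,j)$ and $(q,i)$ from all nonempty slots $(j,i)$, so $|\sigma|\le2k^2$. Round $t$ has three steps.
\begin{enumerate}
\item Choose $c(u_t)$ with $\sigma+(u_t,c(u_t))\in\mathcal F$, and add this pair to $\sigma$. Let $Q_t$ be the set of vertices of $U$ now colored by $\sigma$.
\item Repeat the following as long as possible. Find $u\in Q_t$, a vertex $q\in W$ blocked by $u$, and a color $i$ with $\sigma+(q,i)\in\mathcal F$, such that slot $(c(u),i)$ is empty or has its guard strictly to the right of $q$. Put $u$ and $q$ in this slot and add $(q,i)$ to $\sigma$. Remove the former guard, if any, from $\sigma$ unless another slot holds it.
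\item Remove from $\sigma$ the vertices of $Q_t$ that no slot holds.
\end{enumerate}
Each operation keeps $\sigma$ in $\mathcal F$. The guard of a slot only moves left, so the second step terminates. Let $\sigma_t$ be the value of $\sigma$ when it does. Then $\sigma_t$ colors all of $Q_t$, and $|\sigma_t|\le2k^2+1$. Note also that $Q_{t+1}\subseteq Q_t\cup\{u_{t+1}\}$, so a vertex of $U$ that has been removed never returns.

Suppose (\ref{eq:goal}) fails for $v\in W$. Then for each $i\in L(v)$ there is a last round $t_i$ such that $Q_{t_i}$ contains a vertex of color $i$ that blocks $v$. The list $L(v)$ is nonempty by consistency. Choose $j\in L(v)$ with $t_j$ smallest, and put $t=t_j$.

Since $|\sigma_t|<2k^2+2$, some $i\in L(v)$ has $\sigma_t+(v,i)\in\mathcal F$. A vertex of color $j$ in $Q_t$ blocks $v$, and yet the second step of round $t$ stopped. So at that time, and ever after, slot $(j,i)$ has a guard with $x$-coordinate at most $x(v)$.

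As $\sigma_t+(v,i)$ is a partial solution, no vertex of color $i$ in $Q_t$ blocks $v$. Thus $t_i>t$, and $Q_{t_i}\setminus Q_t$ contains a vertex $u_r$ of color $i$ that blocks $v$. Removed vertices never return, so $r>t$.

Let $u$ and $q$ be the contents of slot $(j,i)$ at the start of round $r$. Then $u$ blocks $q$, and we have $x(u)<x(u_r)$ and $x(q)\le x(v)$. The vertex $u$ has color $j$ and lies in $Q_r$ with $r>t_j$, so it does not block $v$. By Lemma~\ref{lem:cross}, $u_r$ blocks $q$. But after the first step of round $r$, the partial solution $\sigma$ contains both $(u_r,i)$ and $(q,i)$. This contradiction proves~(\ref{eq:goal}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Apply Lemma~\ref{lem:split} to each of the $k^2$ ordered pairs of colors in turn. Each conclusion survives the later refinements. The final instance is $(2k^2+2)$-consistent, and none of its vertices has both an upward and a downward conflict. Lemma~\ref{lem:sweep} gives a solution, which also solves the original instance.
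\end{proof}

\section{$O(\sqrt k)$-Consistency Suffices for Local Instances}\label{sec:local}

A refinement of a $\Delta$-local instance is $\Delta$-local. So the following theorem gives Theorem~\ref{thm:list}(b).

\begin{theorem}\label{thm:local}
Let $(G,L)$ be a $\Delta$-local instance whose lists use at most $k$ colors, $k\ge1$. If it is $w$-consistent for some $w\ge c_0\Delta^{5/2}\sqrt k$, then it has a solution.
\end{theorem}

We will break the conflict graph along the lines of a grid and use induction. To break it, we apply Lemma~\ref{lem:split} in many directions. This forces a path of conflicts to go back and forth along nearly the same segment, so that it cannot travel far.

\begin{lemma}\label{lem:confine}
Let $(G,L)$ be $\Delta$-local and $w$-consistent, and let $J$ be a set of colors with $w>56\Delta^2|J|$. There is a $(w-56\Delta^2|J|)$-consistent refinement with the following property. If $L(u)\subseteq J$ for every vertex $u$ within distance $3$ of a vertex $v$, then the component of $v$ in the refined conflict graph lies within distance $3$ of $v$.
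\end{lemma}
\begin{proof}
Put $\delta=\pi/(7\Delta)$ and $\gamma=\cos(\delta/2)$. Take $7\Delta$ lines through the origin that divide the plane into sectors of angle $\delta$. Rotate them so that none is parallel or perpendicular to a segment between two vertices. With each line in turn as the $x$-axis, apply Lemma~\ref{lem:split} to every ordered pair $(i,j)\in J\times J$ with $V_i\cap V_j\ne\emptyset$, including those with $i=j$. Each $V_i$ lies in a disk of radius $4$, so there are at most $\Delta|J|$ such pairs. The total loss in consistency is at most $8\cdot7\Delta\cdot\Delta|J|$.

The resulting refinement has two properties.
\begin{itemize}
\item[(i)] If $L(u)\subseteq J$, then the vectors from $u$ to its neighbors in the conflict graph lie in one sector. This is because they lie on the same side of each line.
\item[(ii)] For $i\in J$, the refined set $V_i$ has diameter at most $1/\gamma$. This is because its projection on each line has diameter at most $1$, and every direction is within angle $\delta/2$ of one of the lines.
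\end{itemize}

Suppose the conclusion fails for $v$. Take a path $v=v_0,v_1,\dots,v_t$ in the refined conflict graph such that $v_t$ is its only vertex at distance more than $3$ from $v$. Label each edge with a color for which it is a conflict. All labels lie in $J$, and by locality there are at most $\Delta$ different labels. For $1\le r\le t$, put
\[
e_r=(-1)^r(v_r-v_{r-1}),\qquad m_r=\tfrac12(v_r+v_{r-1}).
\]
By (i), all the vectors $e_r$ lie in one sector. By (ii), $1<\|e_r\|\le1/\gamma$.

We claim that $\|m_r-m_{r'}\|\le\delta$ whenever edges $r$ and $r'$ are consecutive or have the same label. Let $d=m_r-m_{r'}$ and $g=(e_r+e_{r'})/2$. Projecting on the bisector of the sector gives $\|g\|\ge\gamma$. If the edges are consecutive, the two vectors $g\pm d$ are $e_r$ and $e_{r'}$. If both edges have label $i$, each of $g\pm d$ is a difference of two points of $V_i$. In either case $\|g\pm d\|\le1/\gamma$. By the parallelogram law, and since $\delta\le\pi/7$,
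\[
\|d\|^2\le\gamma^{-2}-\gamma^2=(1+\gamma^2)\tan^2(\delta/2)\le\delta^2 .
\]

Now start at the first edge, jump to the last edge with the same label, step to the next edge, and repeat until edge $t$ is reached. No label is used for two jumps, so there are at most $2\Delta$ moves. Therefore $\|m_t-m_1\|\le2\Delta\delta<1$, and $\|v_t-v_0\|<1+1/\gamma<3$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We use induction on $k$. If $k<2\Delta$, then $10k^2+2\le12(2\Delta)^{3/2}\sqrt k\le w$, and Theorem~\ref{thm:width} applies.

Otherwise let $\ell=\lfloor\sqrt{k/(2\Delta)}\rfloor$, so that $\ell\ge1$ and $\ell\ge\frac12\sqrt{k/(2\Delta)}$. Shift a grid of $\ell\times\ell$ cells uniformly at random. Let $J$ be the set of colors $i$ such that $V_i$ has a vertex within distance $7$ of a grid line. As $V_i$ has diameter at most $4$, we have $i\in J$ with probability at most $2(4+14)/\ell$. Fix a shift with
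\[
|J|\le36k/\ell\le102\sqrt{\Delta k}.
\]
Lemma~\ref{lem:confine} gives a $w'$-consistent refinement, where
\[
w'\ge(c_0-5712)\,\Delta^{5/2}\sqrt k\ge c_0\,\Delta^{5/2}\sqrt{k/2}.
\]

Consider a component of the refined conflict graph. If it has a vertex $v$ within distance $4$ of a grid line, then $v$ satisfies the condition of Lemma~\ref{lem:confine}. The component then lies in a disk of radius $3$, and its lists use at most $\Delta\le k/2$ colors. Otherwise the component lies in one cell, because conflicts have length at most $4$. The cell consists of $\ell^2$ unit squares, so the lists use at most $\Delta\ell^2\le k/2$ colors.

The instance induced on each component is $\Delta$-local and $w'$-consistent, so it has a solution by induction. No conflict joins two components, so the union of these solutions is a solution of the whole instance.
\end{proof}

\section{Concluding Remarks}

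We have made no attempt to optimize constants, and they are far too large for practical use. We also prove no lower bound on the running time. It would be interesting to know whether the exponent $O(1/\eps)$ is optimal for MCP, and whether the factor $\log^3(1/\eps)$ in the exponent for MWCP can be removed.

Our proof uses the plane in two essential places. Lemma~\ref{lem:split} describes the horizontal extent of $K(\sigma)$ by just two points, and Lemma~\ref{lem:cross} needs a left-to-right order. The separation theorem fails in $\mathbb R^3$ \cite{CRW}, but it also fails for the weighted planar instances solved here. This leaves open whether local consistency can partition a unit ball graph in $\mathbb R^3$ into a fixed number of cliques.

\end{document}
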